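\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\S{\mathbb S}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cH{\mathcal H}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\ep{\varepsilon}\def\one{\mathbf 1}
\def\Var{{\rm Var}}\def\Id{{\rm Id}}\def\diag{{\rm diag}}

\begin{document}

\title{The exact rate of the expected Euler characteristic approximation for smooth Gaussian random fields with general variance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X(t),t\in T\}$ be a centered smooth Gaussian field with a general variance function on a rectangle or a compact manifold with corners, and let $A_u$ be its excursion set above $u$. We identify an explicit critical variance $\sigma_c^2$ such that $\E\{\chi(A_u)\}$ approximates $\P\{\sup_T X\ge u\}$ with an error of at most $e^{-u^2/(2\sigma_c^2)+o(u^2)}$. For non-degenerate fields this rate is exact in mean absolute value, and the curvature condition of Cheng is necessary as well as sufficient for super-exponential accuracy in that sense. The rate is also exact for the signed error under a condition that includes constant variance, which shows that the bound of Taylor, Takemura and Adler on closed manifolds is sharp. In general the signed error can be exponentially smaller. This proves the upper bound and disproves the equality in a conjecture of Kuriki, Takemura and Taylor.
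\end{abstract}

\section{Introduction}

Let $X=\{X(t),t\in T\}$ be a smooth centered Gaussian random field on a compact set $T$, with largest variance $\sigma_T^2$. Tests and confidence bands based on the maximum of $X$ are calibrated by the excursion probability $\P\{\sup_T X\ge u\}$, which is seldom known in closed form. It can be approximated by the double sum, tube and Rice methods \cite{P96,Sun,AW09}, or by the expected Euler characteristic (EEC) of $A_u=\{t\in T:X(t)\ge u\}$ \cite{AT}. The error of the EEC approximation is the mean of
\[
\Delta_u=\chi(A_u)-\one_{\{\sup_T X\ge u\}}.
\]

For constant variance, Taylor, Takemura and Adler \cite{TTA} bounded $|\E\Delta_u|$ from above with an explicit exponent. Aza\"is and Wschebor \cite{AW08} obtained a similar bound, and found the exact exponent for a different approximation, their direct Rice bound, for isotropic fields on convex sets. Non-asymptotic upper bounds for the Kostlan--Shub--Smale field were given recently in \cite{ADD}. Less is known about lower bounds for the EEC error. Exact asymptotics are available for certain stationary processes on an interval \cite{P81,ABW}, and a Laplace evaluation for finite Karhunen--Lo\`eve expansions is announced in \cite{TTA}.

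For nonconstant variance, following results for special cases in \cite{AW08,CX}, Cheng \cite[Theorem 3.1]{Cheng} proved on rectangles that
\begin{equation}\label{eq:cheng}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u)\}+o\Big(\exp\Big\{-\frac{u^2}{2\sigma_T^2}-\alpha u^2\Big\}\Big)
\end{equation}
for some unspecified $\alpha>0$. His assumptions are H\"older continuous second derivatives, joint non-degeneracy of the field and its first two derivatives at any two points, and a curvature condition ({\bf H}3). Kuriki, Takemura and Taylor \cite{KTT} obtained an upper bound with an explicit threshold $b_{\rm cri}$ for finite expansions on closed manifolds. Their tube formula is the Kac--Rice integral for the EEC, and in our notation they conjectured \cite[Section 2.4]{KTT} that, for infinite expansions too,
\begin{equation}\label{eq:conj}
\lim_{u\to\infty}u^{-2}\log|\E\Delta_u|=-\frac1{2b_{\rm cri}^2}.
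\end{equation}

In this paper we introduce a critical variance $\sigma_c^2$ and prove \eqref{eq:cheng} for every $\alpha<(\sigma_c^{-2}-\sigma_T^{-2})/2$, assuming only $C^2$ paths and a non-degenerate gradient (Theorem \ref{thm:upper}). Under a non-degeneracy condition weaker than Cheng's, $\sigma_c$ gives the exact rate of $\E|\Delta_u|$, and it equals $b_{\rm cri}$ on closed manifolds (Theorem \ref{thm:exact}). For constant or nearly constant variance, we determine $\E\Delta_u$ itself up to a power of $u$ (Theorem \ref{thm:signed}). We also show that ({\bf H}3) cannot be removed (Theorem \ref{thm:H3}). Finally, \eqref{eq:conj} is false in general, even for very regular fields on surfaces (Theorem \ref{thm:cancel}).

The idea of bounding the error by the critical points that are not global maximizers is due to \cite{TTA}; see also \cite{AW08}. We combine it with large deviations in the reproducing kernel Hilbert space, which were used to study the shape of excursion sets in \cite{AMS}. The alternative in Lemma \ref{lem:structure} parallels the description of the reach of a manifold by bottlenecks and curvature \cite{reach}, and Theorem \ref{thm:H3} is a counterpart of the failure of the tube formula at zero critical radius \cite{TK}.

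Section \ref{sec:notation} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:outline} describes the method. Sections \ref{sec:above} and \ref{sec:below} contain the upper and lower estimates, which are assembled in Section \ref{sec:proofs}. The counterexample is built in Section \ref{sec:cancel}, and Section \ref{sec:examples} gives examples.

\section{Notations and assumptions}\label{sec:notation}

Let $T$ be a compact smooth manifold with corners of dimension $N\ge1$, such as a rectangle or a closed manifold. Functions on $T$, including $X$, are restrictions of functions on a surrounding $N$-dimensional manifold. Near $t\in T$ we use coordinates centered at $t$ in which
\[
T=\{x: x_j\le0\text{ for all }j\notin\tau(t)\},\qquad \tau(t)\subset\{1,\dots,N\}.
\]
The $k$-dimensional \emph{faces} are the components of $\{t:|\tau(t)|=k\}$. We write $f_i,f_{ij}$ for partial derivatives and $f_{|K}$ for the restriction to a face $K$. Norms such as $\|f\|_{C^2}$ refer to a fixed finite atlas. The letters $c,C$ denote positive constants, and $\Psi$ is the standard normal tail.

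Let $f\in C^2(T)$. A point $t$ is an (extended) \emph{outward critical point} of $f$ if $f_i(t)=0$ for $i\in\tau(t)$ and $f_j(t)\ge0$ for $j\notin\tau(t)$. For such a point put
\[
I(f,t)=\{i:f_i(t)=0\},\qquad Q(f,t)=(f_{ij}(t))_{i,j\in I(f,t)}.
\]
The signature of $Q(f,t)$ does not depend on the coordinates. We call $t$ a \emph{stable maximizer} if it is the only global maximizer of $f$ and $Q(f,t)\prec0$, the empty matrix being negative definite. This is the strong second-order condition of nonlinear programming \cite{Rob}. We call $t$ a \emph{bad point} of $f$ if it is an outward critical point with $f(t)\ge1$ that is not a stable maximizer. Let $\cB\subset C^2(T)$ be the set of functions having a bad point.

Let $R$ be the covariance of $X$, $\nu(t)=R(t,t)$ and $\sigma_T^2=\max_T\nu$. The reproducing kernel Hilbert space $\cH$ consists of the functions $h(t)=\E\{\xi X(t)\}$, with $\xi$ in the closed linear span of $X$ and $\|h\|^2=\E\xi^2$. We identify $h$ with $\xi$. When $X$ has $C^2$ paths, the closed ball $\cH_r$ of radius $r$ is compact in $C^2(T)$. We will often use the following interpolation property. If a vector of values and derivatives of $X$ has an invertible covariance matrix $\Gamma$, then the corresponding values and derivatives of $h\in\cH$ can be made equal to any $z$, and the least possible $\|h\|^2$ is $z^T\Gamma^{-1}z$.

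The \emph{critical variance} $\sigma_c^2$ is defined by
\begin{equation}\label{eq:sigmac}
\sigma_c^{-1}=\inf\{\|h\|:h\in\cH\cap\cB\},
\end{equation}
with $\sigma_c=0$ if the set is empty. A function attaining the infimum is called an \emph{extremal}.

We use the following conditions.
\begin{itemize}
\item[({\bf A}1)] $X\in C^2(T)$ almost surely, and $\nabla X(t)$ is non-degenerate for each $t\in T$.
\item[({\bf A}2)] For $s\ne t$, the vector $(X(s),X(t),\nabla X(t),X_{ij}(t),i\le j)$ is non-degenerate.
\item[({\bf A}3)] For some $\delta\in(0,1]$, $\E(X_{ij}(t)-X_{ij}(s))^2\le C|t-s|^{2\delta}$ in each chart.
\item[({\bf H}3)] Whenever $\nu(t)=\sigma_T^2$, the matrix $\Sigma(t)=(\E\{X(t)X_{ij}(t)\})_{i,j}$ is negative definite on the index set $\mathcal I(t)=\{i:\nu_i(t)=0\}$.
\end{itemize}
Conditions ({\bf H}1) and ({\bf H}2) of \cite{Cheng} imply ({\bf A}1)--({\bf A}3). The last condition is Cheng's, in the equivalent form given by \cite[Proposition 2.1]{Cheng}. Since
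\begin{equation}\label{eq:Sigma}
\Sigma(t)=\tfrac12\nabla^2\nu(t)-{\rm Cov}(\nabla X(t)),
\end{equation}
it can fail only at points of faces of codimension at least two.

For the signed error we need one more condition. Under ({\bf A}2), for $\tau(t)\subset J\subset\{1,\dots,N\}$, let
\[
m_{t,J}(s)=\E\{X(s)\mid X(t)=1,\ X_j(t)=0\text{ for }j\in J\},
\]
so that $\|m_{t,J}\|^{-2}=\Var(X(t)\mid X_j(t),j\in J)$.
\begin{itemize}
\item[({\bf S})] If $\|m_{t,J}\|=\sigma_c^{-1}$, then $t$ is not a bad point of $m_{t,J}$.
\end{itemize}

\section{Main results}\label{sec:main}

We begin with the upper bound. It applies to finite and infinite expansions alike.

\begin{theorem}\label{thm:upper}
Assume $({\bf A}1)$. Then
\[
\limsup_{u\to\infty}u^{-2}\log\E|\Delta_u|\le-\frac1{2\sigma_c^2}.
\]
In particular \eqref{eq:cheng} holds for every $\alpha<(\sigma_c^{-2}-\sigma_T^{-2})/2$. Moreover $\sigma_c\le\sigma_T$. The inequality is strict if and only if $({\bf H}3)$ holds and there are no points $s\ne t$ with $\nu(t)=\sigma_T^2$ and $X(s)=X(t)$ almost surely.
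\end{theorem}

Let $\Gamma(t,s)$ be the covariance matrix of $(X(t),\nabla X(t),X(s))$, and let
\[
Z_t=\{(1,y,x)\in\R\times\R^N\times\R:\ y_i=0\text{ for }i\in\tau(t),\ y_j\ge0\text{ for }j\notin\tau(t),\ x\ge1\}.
\]

\begin{theorem}\label{thm:exact}
Assume $({\bf A}1)$ and $({\bf A}2)$. Then $\sigma_c>0$,
\begin{equation}\label{eq:formula}
\sigma_c^{-2}=\inf_{s\ne t}\ \min_{z\in Z_t}z^T\Gamma(t,s)^{-1}z,
\end{equation}
and
\begin{equation}\label{eq:exact}
\lim_{u\to\infty}u^{-2}\log\E|\Delta_u|=\lim_{u\to\infty}u^{-2}\log\P\{\Delta_u\ne0\}=-\frac1{2\sigma_c^2}.
\end{equation}
If $({\bf A}3)$ also holds, then $\E|\Delta_u|\le u^Ce^{-u^2/(2\sigma_c^2)}$ for large $u$.
\end{theorem}

On a closed manifold, \eqref{eq:formula} reads
\begin{equation}\label{eq:closed}
\sigma_c^{-2}=\inf_{s\ne t}\left\{\frac1{\Var(X(t)\mid\nabla X(t))}+\frac{\big(1-\E\{X(s)\mid X(t)=1,\nabla X(t)=0\}\big)_+^2}{\Var(X(s)\mid X(t),\nabla X(t))}\right\}.
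\end{equation}
This is the formula for $b_{\rm cri}^{-2}$ in \cite{KTT}, so the upper bound in \eqref{eq:conj} holds under ({\bf A}1) and ({\bf A}2). For unit variance, \eqref{eq:closed} is the exponent $1+\sigma_c^{-2}(f)$ of \cite[Theorem 4.3]{TTA}.

If $T$ is an interval, then $\Delta_u\ge0$, and \eqref{eq:exact} already gives the rate of the signed error. The next result does so in any dimension.

\begin{theorem}\label{thm:signed}
Assume $({\bf A}1)$, $({\bf A}2)$ and $({\bf S})$. Then $\E\Delta_u/\E|\Delta_u|\to1$. Thus the EEC exceeds the excursion probability for all large $u$, and $u^{-2}\log\E\Delta_u\to-1/(2\sigma_c^2)$. If $({\bf A}3)$ also holds, then for large $u$,
\begin{equation}\label{eq:twosided}
u^{-C}e^{-u^2/(2\sigma_c^2)}\le\E\{\chi(A_u)\}-\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}\le u^{C}e^{-u^2/(2\sigma_c^2)}.
\end{equation}
Condition $({\bf S})$ holds for every field $Y$ of constant variance satisfying $({\bf A}1)$ and $({\bf A}2)$. It also holds for $X=wY$ when the deterministic function $w$ is close enough to $1$ in $C^2(T)$.
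\end{theorem}

As in \cite{Cheng}, a quantity is \emph{super-exponentially small} if it is $o(e^{-u^2/(2\sigma_T^2)-\alpha u^2})$ for some $\alpha>0$. Let $\Delta_u^K$ be the analogue of $\Delta_u$ for the restriction of $X$ to the closure $\bar K$ of a face.

\begin{theorem}\label{thm:H3}
Let $T$ be a rectangle, and assume $({\bf A}1)$ and $({\bf A}2)$. The following are equivalent:
\begin{itemize}
\item[(a)] $({\bf H}3)$ holds;
\item[(b)] $\E|\Delta_u|$ is super-exponentially small;
\item[(c)] $\E\Delta_u^K$ is super-exponentially small for every face $K$, including the interior.
\end{itemize}
For $N\le2$, they are also equivalent to \eqref{eq:cheng} holding for some $\alpha>0$.
\end{theorem}

We do not know whether the last sentence remains true for $N\ge3$. Our final result shows that ({\bf S}) cannot be dropped from Theorem \ref{thm:signed}.

\begin{theorem}\label{thm:cancel}
On a square, and on a smooth closed surface, there is a centered $C^\infty$ Gaussian field satisfying $({\bf A}1)$--$({\bf A}3)$ and $({\bf H}3)$ such that
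\[
\limsup_{u\to\infty}u^{-2}\log|\E\Delta_u|<-\frac1{2\sigma_c^2}.
\]
Its derivatives of all orders at finitely many distinct points are jointly non-degenerate. In particular, the equality \eqref{eq:conj} fails.
\end{theorem}

\section{Outline of the proofs}\label{sec:outline}

Call a critical point $t$ of $f_{|K}$ \emph{regular} if $\nabla^2f_{|K}(t)$ is invertible and $f_j(t)\ne0$ for all $j\notin\tau(t)$. Call $f$ \emph{Morse} if all critical points on all faces are regular, and \emph{admissible} if, in addition, none has value $1$. A Morse function has a finite number $n(f)$ of such points. By the implicit function theorem, they persist with the same type under $C^2$-small perturbations, and no new ones appear.

For admissible $f$, the set $\{f\ge1\}$ is a compact manifold with corners. By the Morse theorem \cite[Corollary 9.3.5]{AT},
\begin{equation}\label{eq:morse}
\chi(\{f\ge1\})=\sum_t(-1)^{\#\{\text{positive eigenvalues of }Q(f,t)\}},
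\end{equation}
summed over the outward critical points with $f(t)>1$. Put $\Delta(f)=\chi(\{f\ge1\})-\one_{\{\max f\ge1\}}$, so that $\Delta_u=\Delta(X/u)$. The function $\Delta$ is locally constant on the open set of admissible functions. A global maximizer above $1$ contributes $+1$ to \eqref{eq:morse}. Hence $\Delta(f)\ne0$ implies that there are an outward critical point $t$ and a point $s\ne t$ with $f(s)\ge f(t)>1$, and
\begin{equation}\label{eq:basic}
|\Delta(f)|\le n(f)\one_{\{f\in\cB\}}.
\end{equation}

The upper bounds come from \eqref{eq:basic} and a large deviation estimate weighted by $n(X)$. For the lower bound on $\E|\Delta_u|$ we find, near an extremal, an open set on which $\Delta\ne0$. For the signed error we show that, near each extremal, all components of $\{f\ge1\}$ are contractible, so that cancellation is negligible.

We use the following standard facts.

(F1) A Gaussian field with $C^2$ paths and non-degenerate gradient, centered or not, is almost surely Morse. This follows from the Bulinskaya-type results in \cite[Section 2]{AAL} and \cite[Lemma 1]{AW08}. Under ({\bf A}1), for each face $K$ and each Borel function $G\ge0$ on $K\times C^2(T)$,
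\begin{equation}\label{eq:KR}
\E\sum_{t\in K:\,\nabla X_{|K}(t)=0}G(t,X)=\int_K\E\big\{|\det\nabla^2X_{|K}(t)|\,G(t,X)\,\big|\,\nabla X_{|K}(t)=0\big\}\,p_{\nabla X_{|K}(t)}(0)\,dt.
\end{equation}
For a vertex the right side is $\E G(t,X)$. The formula is \cite[Theorem 2]{AW08} for bounded continuous $G$, and it extends to Borel $G$ because both sides define finite measures. The conditional law of $X(t)$ is centered Gaussian, so it has no atom at $u>0$. Hence $X/u$ is almost surely admissible.

(F2) We regard $X$ as a Gaussian element of $C^2(T)$; see \cite{Bog} for the following inequalities.
\begin{itemize}
\item Anderson: if $X=X'+X''$ with independent centered Gaussian terms, and $\cC$ is closed, convex and symmetric, then $\P\{X'\notin\cC\}\le\P\{X\notin\cC\}$.
\item Borell: if $\P\{X\in A\}\ge1/2$, then $\P\{X\notin A+\cH_r\}\le\Psi(r)$.
\item Cameron--Martin: if $A$ is symmetric and $h\in\cH$, then $\P\{X\in h+A\}\ge e^{-\|h\|^2/2}\P\{X\in A\}$.
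\item Fernique: an almost surely finite norm of $X$ has a sub-Gaussian tail.
\end{itemize}

(F3) Suppose a separable centered Gaussian process has largest variance $\sigma^2$, and its index set can be covered by $(C/\ep)^\kappa$ balls of $L^2$-radius $\ep$ for all small $\ep$. Then its supremum exceeds a large $u$ with probability at most $(C'u)^\kappa\Psi(u/\sigma)$; see \cite{Tal} or \cite[Theorem 4.1.2]{AT}.

\section{Estimation of the error from above}\label{sec:above}

Assume ({\bf A}1) from now on. Let $t$ be an outward critical point of $f$, and $I=I(f,t)$. A \emph{box} at $t$ is a set $V=\{x\in T:\max_i|x_i|\le\rho\}$, so small that $f_j>0$ on $V$ for all $j\notin I$. These inequalities persist for functions near $f$. We put $V_I=\{x\in V:x_j=0\text{ for }j\notin I\}$.

\begin{lemma}\label{lem:closed}
The set $\cB$ is closed in $C^2(T)$.
\end{lemma}

\begin{proof}
Let $f^n\to f$, and let $t^n\to t$ be bad points of $f^n$. In coordinates at $t$ we have $\langle\nabla f^n(t^n),x-t^n\rangle\le0$ for all $x\in T$ near $t$. So $t$ is an outward critical point of $f$, and $f(t)\ge1$.

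Suppose that $t$ is a stable maximizer. Take a box $V$ on which $(f_{ij})_{i,j\in I}\prec0$. For large $n$, the function $f^n$ has the same property, is strictly increasing on $V$ in each $x_j$ with $j\notin I$, and attains its maximum only in $V$. It follows that $t^n\in V_I$ and $I(f^n,t^n)\subset I$. By strict concavity, $t^n$ is the only maximizer of $f^n$ on $V_I$, hence on $V$, hence on $T$. So $t^n$ is a stable maximizer, a contradiction.
\end{proof}

\begin{lemma}\label{lem:convex}
There is $C$ such that, for every closed convex symmetric $\cC\subset C^2(T)$ and every $v\ge1$,
\[
\E\{n(X)\one_{\{X\notin\cC\}}\}\le Cv^N\P\{X\notin\cC\}+Ce^{-v^2/C}.
\]
\end{lemma}

\begin{proof}
Given $\nabla X_{|K}(t)=0$, the field has the law of $X^t=X-\E\{X\mid\nabla X_{|K}(t)\}$, which is independent of $X-X^t$. The densities in \eqref{eq:KR} are bounded, by compactness. So the left side is at most
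\[
C\sup_t\E\{(1+\|X^t\|_{C^2})^N\one_{\{X^t\notin\cC\}}\}.
\]
Split according to whether $\|X^t\|_{C^2}\le v$. Apply Anderson's inequality to $\cC$ and to the balls of $C^2(T)$, and then Fernique's inequality.
\end{proof}

\begin{proposition}\label{prop:LD}
Let $\cG\subset C^2(T)$ be closed, and $r_0=\inf\{\|h\|:h\in\cH\cap\cG\}$. The infimum is attained if it is finite, and
\[
\limsup_{u\to\infty}u^{-2}\log\E\{n(X)\one_{\{X/u\in\cG\}}\}\le-r_0^2/2.
\]
\end{proposition}

\begin{proof}
Attainment follows from the compactness of the balls $\cH_r$. The case $r_0=0$ of the bound is trivial, so let $0<r<r_0$. For some $\eta>0$, the closed convex symmetric set $\cC=\cH_r+\{f:\|f\|_{C^2}\le\eta\}$ is disjoint from $\cG$. For large $u$ we have $\P\{\|X\|_{C^2}\le\eta u\}\ge1/2$, so $\P\{X\notin u\cC\}\le\Psi(ru)$ by Borell's inequality. Apply Lemma \ref{lem:convex} to $u\cC$, with $v$ a large multiple of $u$, and let $r\uparrow r_0$.
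\end{proof}

\begin{proposition}\label{prop:polyupper}
Under $({\bf A}2)$ and $({\bf A}3)$, $\E|\Delta_u|\le u^Ce^{-u^2/(2\sigma_c^2)}$ for large $u$.
\end{proposition}

\begin{proof}
Fix $s\ne t$ and write $\Gamma=\Gamma(t,s)$. Let $z$ minimize $z^T\Gamma^{-1}z$ on the convex set $Z_t$, with minimum $q$. Any $h$ with $(h(t),\nabla h(t),h(s))\in Z_t$ lies in $\cB$. Hence $\sigma_c>0$ and $q\ge\sigma_c^{-2}$. By convexity, $z^T\Gamma^{-1}z'\ge q$ for all $z'\in Z_t$. Therefore the functional
\[
\ell(f)=q^{-1}z^T\Gamma^{-1}(f(t),\nabla f(t),f(s))
\]
satisfies $\Var\,\ell(X)=1/q\le\sigma_c^2$. It also satisfies $\ell(f)\ge f(t)$ whenever $t$ is an outward critical point with $f(s)\ge f(t)>0$.

Let $\mathcal L$ be the set of all linear combinations $\ell$ of $f(t),\nabla f(t),f(s)$, over all $s\neq t$, with $\Var\,\ell(X)\le\sigma_c^2$. By the observation before \eqref{eq:basic}, $\Delta_u\ne0$ implies
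\[
X\notin\cC_u:=\{f:|\ell(f)|\le u\text{ for all }\ell\in\mathcal L\}.
\]

We now bound the covering numbers of $\mathcal L$. Near the diagonal, write $s=t+de$ with $|e|=1$ in a convex chart, and replace $X(s)$ by
\[
D(t,e,d)=\int_0^1(1-\theta)\,e^T\nabla^2X(t+\theta de)\,e\,d\theta.
\]
By Taylor's formula this does not change the span. The vector $(X(t),\nabla X(t),D(t,e,d))$ extends to a compact parameter set that includes $d=0$. It is non-degenerate there by ({\bf A}2), and H\"older continuous in $L^2$ by ({\bf A}3). The same holds for $(X(t),\nabla X(t),X(s))$ away from the diagonal. So the elements of $\mathcal L$ have bounded coefficients in these bases, and the covering numbers of $\mathcal L$ are polynomial.

By (F3), $\P\{X\notin\cC_u\}\le u^Ce^{-u^2/(2\sigma_c^2)}$. Conclude by \eqref{eq:basic} and Lemma \ref{lem:convex}, with $v$ a large multiple of $u$.
\end{proof}

\section{Estimation of the error from below}\label{sec:below}

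In this section we also assume ({\bf A}2). By interpolation, $\cH\cap\cB\neq\emptyset$, so extremals exist by Lemma \ref{lem:closed} and Proposition \ref{prop:LD}. At a bad point $t$ of an extremal $h$ we have $h(t)=1$, since $h/h(t)\in\cB$. We call the value, gradient and Hessian of a function at a point its \emph{jet}. The covariance of the jet of $X$ is continuous and invertible. So any jet can be interpolated by an element of $\cH$ with norm at most $C$ times the size of the jet, uniformly in the point.

\subsection{The absolute error}

\begin{lemma}\label{lem:regular}
Every extremal $h$ is a limit in $\cH$ of functions $g$ having a regular outward critical point $t'$ with $g(t')=1<\max g$.
\end{lemma}

\begin{proof}
Let $t$ be a bad point of $h$. Suppose first that $h(s)\ge1$ for some $s\ne t$. Choose $w\in\cH$ with $w(t)=0$, $w(s)=1$, $\nabla^2w(t)=\Id$, $w_i(t)=0$ for $i\in\tau(t)$ and $w_j(t)=1$ for $j\notin\tau(t)$. Then $g=h+\ep w$ and $t'=t$ work for all small $\ep>0$.

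Otherwise $Q(h,t)$ has a nonnegative eigenvalue. Put $I=I(h,t)$. Let $t'$ have coordinates $-\rho$ for $i\in I$ and $0$ for $i\notin I$, so that $\tau(t')=I$. There is $g\in\cH$ with jet $(1,\nabla h(t),\nabla^2h(t)+\ep\,\Id)$ at $t'$ such that $\|g-h\|\to0$ as $\ep,\rho\downarrow0$. For small $\ep$, the point $t'$ is a regular outward critical point of $g$, and $Q(g,t')$ has a positive eigenvalue. So $t'$ is not a maximizer.
\end{proof}

\begin{proposition}\label{prop:lower}
$\liminf_{u\to\infty}u^{-2}\log\P\{\Delta_u\ne0\}\ge-1/(2\sigma_c^2)$.
\end{proposition}

\begin{proof}
Take $g$ and $t'$ from Lemma \ref{lem:regular}. We make two arbitrarily small perturbations in $\cH$. Both preserve the regular outward critical point, still written $t'$, and keep its value close to $1$ and below the maximum.

Let $(\varphi_k)$ be an orthonormal basis of $\cH$. By ({\bf A}1) and compactness, there is $M$ such that $\nabla\varphi_1(t),\dots,\nabla\varphi_M(t)$ span $\R^N$ at every $t$. By (F1), $g+\sum_{k\le M}\xi_k\varphi_k$ is Morse for almost every $\xi\in\R^M$. So we may assume that $g$ is Morse.

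Let $s_1,\dots,s_l$ be the other critical points of $g$ on the faces. By ({\bf A}2), each set $\{w\in\cH:w(s_k)=w(t')\}$ is a proper subspace, so some $w$ lies in none of them. The critical values of $g+\lambda w$ have derivatives $w(t'),w(s_1),\dots,w(s_l)$ at $\lambda=0$. So we may also assume that $g(t')$ differs from all other critical values.

By \eqref{eq:morse}, $\Delta(g/v)$ now jumps by $\pm1$ as $v$ crosses $g(t')$. Hence there is an admissible $g'\in\cH$ with $\Delta(g')\ne0$ and $\|g'\|$ as close to $\sigma_c^{-1}$ as we wish. Since $\Delta$ is constant on a ball of some radius $\eta$ around $g'$, the Cameron--Martin inequality gives
\[
\P\{\Delta_u\ne0\}\ge e^{-u^2\|g'\|^2/2}\,\P\{\|X\|_{C^2}<\eta u\}.
\]
The last probability tends to $1$.
\end{proof}

\subsection{The sign of the error}

Call $h\in C^2(T)$ \emph{thin} if $\max h=1$, the maximum is attained at finitely many points, and at each of them $Q(h,t)$ has at most one nonnegative eigenvalue.

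\begin{lemma}\label{lem:thin}
If $h$ is thin, then for all admissible $f$ near $h$, every component of $\{f\ge1\}$ is contractible. In particular $\Delta(f)\ge0$, and $\Delta(f)\ge1$ if $\{f\ge1\}$ is disconnected.
\end{lemma}

\begin{proof}
Take disjoint boxes at the maximizers of $h$. For $f$ near $h$, the set $\{f\ge1\}$ lies in their union. Consider one box $V$, at $t$, and put $I=I(h,t)$. Increasing the coordinates $x_j$, $j\notin I$, to $0$ is a deformation retraction of $\{f\ge1\}\cap V$ onto $\{f\ge1\}\cap V_I$. If $I=\emptyset$, we are done.

Otherwise choose a unit vector $e\in\R^I$ such that $Q(h,t)\prec0$ on $e^\perp$. If $V$ is small and $f$ is near $h$, then $f$ is strictly concave on each slice $V_I\cap\{\langle e,x\rangle=y\}$. Let $x(y)$ be its unique maximizer there. The slices of the convex set $V_I$ vary continuously with $y$, and therefore so does $x(y)$. Moving each point $x$ along a segment to $x(\langle e,x\rangle)$ does not decrease $f$. Thus $\{f\ge1\}\cap V$ is homotopy equivalent to the compact subset $\{y:f(x(y))\ge1\}$ of $\R$. It has finitely many components because $f$ is admissible, and each of them is an interval or a point.
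\end{proof}

\begin{proposition}\label{prop:sign}
If every extremal is thin, then $\E\Delta_u/\E|\Delta_u|\to1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:thin}, there is an open set $O$ containing all extremals such that $\Delta(f)\ge0$ for admissible $f\in O$. The set $\cG=\cB\setminus O$ is closed and contains no extremal. The infimum $r_0$ in Proposition \ref{prop:LD} is attained or infinite, so $r_0>\sigma_c^{-1}$. By \eqref{eq:basic},
\[
0\le\E|\Delta_u|-\E\Delta_u\le2\,\E\{n(X)\one_{\{X/u\in\cG\}}\}.
\]
By Propositions \ref{prop:LD} and \ref{prop:lower}, the right side is $o(\E|\Delta_u|)$.
\end{proof}

\begin{lemma}\label{lem:structure}
Assume $({\bf S})$. Every extremal $h$ has $\max h=1$ and satisfies one of the following:
\begin{itemize}
\item[(i)] $h$ has finitely many maximizers, at least two, and $Q(h,t)\prec0$ at each;
\item[(ii)] $h$ has a single maximizer $t$, and $Q(h,t)\preceq0$ has a one-dimensional kernel.
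\end{itemize}
In particular, $h$ is thin.
\end{lemma}

\begin{proof}
Let $t$ be a bad point of $h$, and $I=I(h,t)$. Let $W\subset\cH$ be the span of $X(t)$ and $X_i(t)$, $i\in I$. The orthogonal projection of $h$ onto $W$ is $m=m_{t,I}$. By ({\bf S}), $h\ne m$, so $h\notin W$.

For small $\lambda>0$, the function $h^\lambda=h+\lambda(m-h)$ has $h^\lambda(t)=1$, and $t$ is an outward critical point of it with $I(h^\lambda,t)=I$. Since $\|h^\lambda\|<\|h\|$, the point $t$ is a stable maximizer of $h^\lambda$. Letting $\lambda\downarrow0$ gives $\max h=1$ and $Q(h,t)\preceq0$.

Let $\mathcal D$ consist of the variables $X(s)$, for maximizers $s\ne t$ of $h$, and the variables $e^T\nabla^2X(t)e$, for nonzero $e\in\ker Q(h,t)$. This set is nonempty because $t$ is bad. Let $\zeta\in\mathcal D$, and let $w\in\cH$ be orthogonal to $W$ and to $\zeta$. Then $t$ is a bad point of $h+\lambda w$ for all small $\lambda$ of either sign, so $\langle h,w\rangle=0$ by minimality. Hence $h\in W+\R\zeta$. Since $h\notin W$, any two elements of $\mathcal D$ are linearly dependent modulo $W$.

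By ({\bf A}2), $\mathcal D$ therefore cannot contain variables of both kinds, and the kernel cannot contain two independent vectors. If $t$ is the only maximizer, we obtain (ii). Otherwise $Q(h,t)\prec0$. In that case every maximizer is a bad point, so the same conclusion holds at each of them. The maximizers are then isolated, as in the proof of Lemma \ref{lem:closed}, and we obtain (i).
\end{proof}

\begin{proposition}\label{prop:polylower}
Under $({\bf S})$ and $({\bf A}3)$, $\P\{\Delta_u\ge1\}\ge u^{-C}e^{-u^2/(2\sigma_c^2)}$ for large $u$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,\delta)$ and let $\|\cdot\|_*$ be the $C^{2,\gamma}$ norm. By ({\bf A}3) and Kolmogorov's criterion, $\|X\|_*<\infty$ almost surely. Also $\|g\|_*\le C\|g\|$ on $\cH$. Fix an extremal $h$ and put $\ep=u^{-2}$.

We will find $g\in\cH$ with $\|g-h\|\le C\ep$, and functionals $\ell_1,\dots,\ell_k$, such that $\{f\ge1\}$ is disconnected whenever
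\begin{equation}\label{eq:window}
\|f-g\|_*\le\eta,\qquad\max_i|\ell_i(f-g)|\le\ep^\kappa.
\end{equation}
Here $k,\kappa,\eta$ do not depend on $u$. We take $\eta$ so small that Lemma \ref{lem:thin} and its proof apply to such $f$ for large $u$.

In case (i) of Lemma \ref{lem:structure}, take $g=(1+2\ep)h$ and $\kappa=1$, and let $\ell_1,\ell_2$ be the evaluations at two maximizers. Then $\{f\ge1\}$ meets two different boxes.

In case (ii), let the unit vector $e$ span the kernel, and put $I=I(h,t)$ and $d=\ep^{2/\gamma}$. Let $t'$ have coordinates $-\ep^{1/\gamma}$ for $i\in I$ and $0$ otherwise. The jets of $h$ at $t$ and $t'$ differ by $O(\ep)$. So there is $g$ with $\|g-h\|\le C\ep$ whose jet at $t'$ is
\[
\big(1-\ep d^2/4,\ \nabla h(t),\ \nabla^2h(t)+\ep\,\Id\big).
\]
Let the $\ell_i$ be the components of the jet at $t'$, and define $\kappa$ by $\ep^\kappa=\ep^2d^2$. The points $t'\pm de$ lie in $V_I$. Since $d^\gamma=\ep^2$, Taylor's formula gives, under \eqref{eq:window},
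\[
f(t'\pm de)=1+\ep d^2/4+O(\ep^2d^2)>1.
\]
On the slice of $V_I$ through $t'$ orthogonal to $e$, concavity gives $f\le1-\ep d^2/4+O(\ep^2d^2)<1$. Thus $\{f\ge1\}\cap V_I$ is disconnected, and so is $\{f\ge1\}$.

In both cases the covariance of $(\ell_i(X))_{i\le k}$ and its inverse are bounded in $u$. By Lemma \ref{lem:thin} and the Cameron--Martin and Fernique inequalities,
\[
\P\{\Delta_u\ge1\}\ge e^{-u^2\|g\|^2/2}\big(c\,(u\ep^\kappa)^k-Ce^{-\eta^2u^2/C}\big).
\]
Finally, $u^2\|g\|^2=u^2/\sigma_c^2+O(1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The bound follows from \eqref{eq:basic}, Lemma \ref{lem:closed} and Proposition \ref{prop:LD}. If $t$ is a bad point of $h\in\cH$, then $1\le h(t)\le\|h\|\sqrt{\nu(t)}\le\|h\|\sigma_T$. So $\sigma_c\le\sigma_T$.

Since the infimum \eqref{eq:sigmac} is attained when finite, equality holds exactly when some $t$ with $\nu(t)=\sigma_T^2$ is a bad point of $h=R(t,\cdot)/\sigma_T^2$. This function has its maximum $1$ at $t$, and $h(s)=1$ if and only if $X(s)=X(t)$ almost surely. Moreover $I(h,t)=\mathcal I(t)$ and $\nabla^2h(t)=\Sigma(t)/\sigma_T^2$. The criterion follows.
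\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The right side of \eqref{eq:formula} is the infimum of $\|h\|^2$ over those $h$ for which $(h(t),\nabla h(t),h(s))\in Z_t$ for some $s\ne t$. These functions lie in $\cB$, and by Lemma \ref{lem:regular} they approximate every extremal. This proves \eqref{eq:formula} and $\sigma_c>0$. Since $\P\{\Delta_u\ne0\}\le\E|\Delta_u|$, Theorem \ref{thm:upper} and Proposition \ref{prop:lower} give \eqref{eq:exact}. The last assertion is Proposition \ref{prop:polyupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
The first assertion follows from Lemma \ref{lem:structure} and Proposition \ref{prop:sign}. Together with Propositions \ref{prop:polyupper} and \ref{prop:polylower}, it gives \eqref{eq:twosided}.

Let $Y$ have constant variance, which we may take to be $1$, and covariance $R_Y$. Then $Y(t)$ is independent of $\nabla Y(t)$, so $m_{t,J}=R_Y(t,\cdot)$ for every $J$. By ({\bf A}2), this function reaches the level $1$ only at $t$, where its Hessian is $-{\rm Cov}(\nabla Y(t))\prec0$. So it is not in $\cB$, and ({\bf S}) holds.

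The functions $R_Y(t,\cdot)$ form a compact subset of $C^2(T)$, which lies at positive distance from $\cB$. For $X=wY$, the regression formula shows that $m_{t,J}\to R_Y(t,\cdot)$ in $C^2(T)$, uniformly in $t$ and $J$, as $w\to1$ in $C^2(T)$. Hence ({\bf S}) holds for $w$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H3}]
By Theorems \ref{thm:upper} and \ref{thm:exact}, both (a) and (b) are equivalent to $\sigma_c<\sigma_T$. Assume (a). On each $\bar K$, either the largest variance is below $\sigma_T^2$, or ({\bf H}3) is inherited. Theorem \ref{thm:upper} then gives (c).

Suppose that (a) fails. Call $t\in\bar K$ \emph{defective for $K$} if $\nu(t)=\sigma_T^2$ and $\Sigma(t)$ is not negative definite on those indices of $\mathcal I(t)$ that are tangent to $K$. Choose a face $K$ of least dimension that has a defective point. By the proof of Theorem \ref{thm:upper}, the restriction of $X$ to $\bar K$ has critical variance $\sigma_T^2$. Its extremals are the functions $R(t,\cdot)/\sigma_T^2$ with $t$ defective, and each has $t$ as its only maximizer.

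By \eqref{eq:Sigma} and the maximality of $\nu(t)$, we have $\dim K\ge2$, and no defective point lies in $K$ itself. So each defective point lies in a closed face of $\bar K$ of codimension one, for which it is not defective. Hence every extremal is thin. Proposition \ref{prop:sign} and Theorem \ref{thm:exact} give
\[
\E\Delta_u^K=e^{-u^2/(2\sigma_T^2)+o(u^2)},
\]
so (c) fails. If $N\le2$, then necessarily $\bar K=T$, which proves the last assertion.
\end{proof}

\section{A Gaussian field for which the error cancels}\label{sec:cancel}

We prove Theorem \ref{thm:cancel} by making the contribution of a secondary local maximum exactly opposite to that of a saddle point. Let $Y$ be the centered Gaussian field on $\R^3$ with covariance $e^{-|x-y|^2/2}$. It is smooth. Its spectral density is positive, so its distinct partial derivatives at finitely many points are jointly non-degenerate.

\subsection{Auxiliary lemmas on the sphere}

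In this subsection, derivatives are covariant derivatives on $\S^2$ in an orthonormal frame. Let $r=e^g$ be smooth on an open subset of $\S^2$. The unit normal of the surface $\{r(x)x\}$, and the distance from the origin to its tangent plane, are
\[
\omega(x)=\frac{x-\nabla g}{\sqrt{1+|\nabla g|^2}},\qquad p(x)=\frac{r}{\sqrt{1+|\nabla g|^2}}.
\]
Let $\mathcal J$ be the signed Jacobian of $\omega$, and put $\Theta(v)=(2\pi)^{-3/2}\int_v^\infty z^2e^{-z^2/2}dz$. The next formula has the same form as the tube formula of \cite{KTT} for a surface in $\R^3$.

\begin{lemma}\label{lem:sphere}
The expected sum of ${\rm sgn}\det\nabla^2(rY)$ over the critical points of $rY$ above $u$ in a compact set $U$ is $\int_U\mathcal J(x)\,\Theta(u/p(x))\,dx$.
\end{lemma}

\begin{proof}
At a point of $\S^2$, the variable $Y$ and the vector $\nabla Y$ are independent and standard normal. Write $\nabla^2Y=W-Y\,\Id$. Then $W=W^0-\zeta\,\Id$, where $\zeta$ is the radial derivative of $Y$, and $W^0$ is the tangential block of the Euclidean Hessian plus $Y\,\Id$. Differentiating the covariance shows that $W^0$, $\zeta$ and $(Y,\nabla Y)$ are independent. It also gives $\E W^0_{11}W^0_{22}=0$ and $\E(W^0_{12})^2=\E\zeta^2=1$. Hence $\E\det W=0$.

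At a critical point of $rY$ with $Y=y$, we have $\nabla Y=-y\nabla g$ and
\[
\nabla^2(rY)=r(W-yM),\qquad M=\Id+\nabla g\nabla g^T-\nabla^2g.
\]
Since $\E\det(W-yM)=y^2\det M$, the integrand in \eqref{eq:KR} is
\[
(2\pi)^{-3/2}\det M\int_{u/r}^\infty y^2e^{-y^2(1+|\nabla g|^2)/2}dy=\frac{\det M}{(1+|\nabla g|^2)^{3/2}}\,\Theta(u/p).
\]
The derivative of $x-\nabla g$ in a tangent direction $v$ is $(\Id-\nabla^2g)v+\langle\nabla g,v\rangle x$. It follows that
\[
\mathcal J=(1+|\nabla g|^2)^{-3/2}\det\begin{pmatrix}1&\nabla g^T\\-\nabla g&\Id-\nabla^2g\end{pmatrix}=\frac{\det M}{(1+|\nabla g|^2)^{3/2}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:germ}
Fix $x_0\in\S^2$, a frame at $x_0$, and a matrix $A\succ0$ with $\det(\Id-A)\ne0$. There is a smooth function $r$ near $x_0$ with jet $(1,0,\Id-(\Id-A)^{-1})$ at $x_0$, and there are compact neighborhoods $D_\beta$ shrinking to $x_0$ as $\beta\downarrow0$, such that for small $\beta$ and all $u>0$,
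\begin{equation}\label{eq:germ}
\int_{D_\beta}\mathcal J\,\Theta(u/p)\,dx=\frac{2\pi\,{\rm sgn}\det(\Id-A)}{\sqrt{\det A}}\int_0^\beta\Theta\Big(\frac u{1-y}\Big)dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(\omega)\in\R^2$ be Lambert's equal-area coordinates centered at $x_0$ and aligned with the frame. Put
\[
P(\omega)=1-\tfrac12w^TAw,\qquad\Phi(\omega)=P(\omega)\omega+\nabla P(\omega).
\]
The differential of $\Phi$ is the endomorphism $P\,\Id+\nabla^2P$ of $\omega^\perp$, which equals $\Id-A$ at $x_0$. So, near $x_0$, $\Phi$ parametrizes a surface with unit normal $\omega$ whose tangent plane is at distance $P(\omega)$ from the origin.

Since $\Phi(x_0)=x_0$, this surface is a radial graph $\{r(x)x\}$ with $r(x_0)=1$ and $\nabla r(x_0)=0$, and $p=P\circ\omega$. At $x_0$ we have both $dx=(\Id-A)d\omega$ and $d\omega=(\Id-\nabla^2r)dx$. This gives the jet and the sign of $\mathcal J$. Let $D_\beta=\{p\ge1-\beta\}$ near $x_0$, and change variables from $x$ to $w$. The set $\{w^TAw\le2y\}$ has area $2\pi y/\sqrt{\det A}$, and \eqref{eq:germ} follows.
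\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Let $T\subset\R^3$ be the square $T_0=[-1,1]^2\times\{0\}$, or a smooth closed surface containing it. Choose a smooth $F>0$ on $T$, with $F<1$ outside the interior of $T_0$, which has exactly three critical points in $\{F\ge1\}$. They are a non-degenerate global maximum $t_0$ with $F(t_0)>1$, and points $t_\pm$ with
\[
F(t_\pm)=1,\qquad\nabla^2F(t_+)=\diag(-1,-1),\qquad\nabla^2F(t_-)=\diag(-1/3,1).
\]
For instance, take a circular ridge whose height falls on both sides from $t_0$ to a saddle $t_-$, and a separate bump with top $t_+$. The Hessians are then adjusted by a diffeomorphism supported near $t_\pm$.

\emph{Step 1: the field.} Let $\psi(z)=(z_1,z_2,z_3+\sqrt{1-z_1^2-z_2^2})$ and $\psi_\ep(t)=\psi(\ep t)$. For small $\ep$, the map $\psi_\ep$ embeds $T$ in $\R^3$ and sends $T_0$ into $\S^2$. Put
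\[
a=1-\ep^2,\qquad A_+=\diag(a,a),\qquad A_-=\diag(a^3,a^{-1}).
\]
Then $\det A_+=\det A_-$, while $\det(\Id-A_+)>0>\det(\Id-A_-)$.

Let $r_\pm$ be given by Lemma \ref{lem:germ} at the points $\psi_\ep(t_\pm)$, with frames that tend to the first two coordinate vectors as $\ep\to0$. Since $\ep^2(\Id-(\Id-A_\pm)^{-1})\to\nabla^2F(t_\pm)$, the jet of $r_\pm\circ\psi_\ep$ at $t_\pm$ tends to that of $F$.

There are therefore smooth functions $F_\ep\to F$ in $C^2(T)$ that equal $r_\pm\circ\psi_\ep$ in some neighborhoods of $t_\pm$. To obtain them, first correct the Hessians of $F$ by quadratic forms multiplied by fixed cutoffs. The remaining differences are $O(|t-t_\pm|^3)$. Cutting these off at scale $\rho$ gives terms of $C^2$ norm $O(\rho)$, and we choose $\rho$ small in terms of $\ep$. Define
\[
X(t)=F_\ep(t)\,Y(\psi_\ep(t)).
\]
For small $\ep$, this field is smooth and inherits the non-degeneracy of $Y$. It satisfies ({\bf H}3), because $\nu=F_\ep^2$ attains its maximum only in the interior. On $T_0$ it has the form of Lemma \ref{lem:sphere}, with $r=F_\ep\circ\psi_\ep^{-1}$.

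The function $h=R(t_+,\cdot)$ has norm $1$ and a critical point at $t_+$ with value $1$. Also $h(t_0)\to F(t_0)>1$ as $\ep\to0$. Hence $\sigma_c\ge1$ for small $\ep$. It remains to prove that $\E\Delta_u=O(e^{-(1+\alpha)u^2/2})$ for some $\alpha>0$.

\emph{Step 2: localization.} Fix small disjoint closed disks $U_0,U_\pm$ around $t_0,t_\pm$. By compactness, there is $\kappa>0$ with the following property. If $\|f-F\|_{C^2}<\kappa$, then the outward critical points of $f$ in $\{f\ge1-\kappa\}$ lie in $U_0\cup U_+\cup U_-$, and the only one in $U_0$ is the global maximizer.

Let $O$ be the open set of $f$ such that $\|f-bF\|_{C^2}<\eta$ for some $|b|\le1+\kappa$, where $\eta$ is small and fixed. If $f\in O$ and $\max f\ge1$, then $b\ge1/(2\max F)$ and $\|f/b-F\|_{C^2}<\kappa$. So for admissible $f\in O$, formula \eqref{eq:morse} shows that $\Delta(f)$ is the sum of ${\rm sgn}\det\nabla^2f$ over the critical points above $1$ in $U_+\cup U_-$.

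Each $h\in\cH$ equals $F_\ep\cdot(k\circ\psi_\ep)$ for some $k$ of the same norm in the reproducing kernel Hilbert space of $Y$. Here $|k(\psi(0))|\le\|h\|$ and $\|k\circ\psi_\ep-k(\psi(0))\|_{C^2}\le C\ep\|h\|$. Hence $\cH_{1+\kappa}\subset O$ for small $\ep$. Proposition \ref{prop:LD}, applied to the complement of $O$, and Lemma \ref{lem:sphere} give
\begin{equation}\label{eq:local}
\E\Delta_u=\int_{\psi_\ep(U_+\cup U_-)}\mathcal J\,\Theta(u/p)\,dx+O\big(e^{-(1+\kappa)u^2/2}\big).
\end{equation}

\emph{Step 3: cancellation.} On $U_\pm$ we have $F_\ep^2\le1+C|t-t_\pm|^2$ and $|\nabla F_\ep|\ge c|t-t_\pm|$, uniformly in small $\ep$. The spherical gradient of $\log r$ therefore has norm at least $c'|t-t_\pm|/\ep$. Fix $\ep$ so small that all the preceding statements hold and $(c'/\ep)^2>C$. Then $p<1$ on $\psi_\ep(U_\pm\setminus\{t_\pm\})$.

Choose $\beta$ so small that $r=r_\pm$ near the two sets $D_\beta^\pm$ of Lemma \ref{lem:germ}. By \eqref{eq:germ}, the integrals over $D_\beta^+$ and $D_\beta^-$ cancel exactly, for every $u$. On the rest of the domain in \eqref{eq:local}, $\mathcal J$ is bounded and $\sup p<1$. That part of the integral is $O(e^{-(1+\alpha)u^2/2})$ for some $\alpha>0$, which completes the proof.
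\end{proof}

\section{Examples}\label{sec:examples}

Let $Y$ now be the centered Gaussian field on $\R^N$ with covariance $e^{-|t-s|^2/2}$.

\subsection{A stationary field on a rectangle}

Put $v=s-t$ and $q=|v|^2/2$. For $z=(1,y,x)\in Z_t$, Gaussian regression gives
\[
z^T\Gamma(t,s)^{-1}z=1+|y|^2+\frac{\big(x-e^{-q}(1+\langle v,y\rangle)\big)^2}{1-e^{-2q}(1+2q)}.
\]
Since $\langle v,y\rangle\le0$, the minimum is attained at $y=0$, $x=1$. It equals $1+(e^q-1)^2/(e^{2q}-1-2q)$, which tends to $3/2$ as $q\to0$. It is never smaller than $3/2$, because
\[
2(e^q-1)^2-(e^{2q}-1-2q)=\sum_{n\ge3}(2^n-4)\frac{q^n}{n!}\ge0.
\]
So $\sigma_c^2=2/3$. By Theorem \ref{thm:signed}, on every rectangle and in every dimension,
\[
\E\{\chi(A_u)\}-\P\Big\{\sup_{t\in T}Y(t)\ge u\Big\}=\exp\{-3u^2/4+O(\log u)\}.
\]
The upper bound with exponent $3/4$ is contained in \cite{TTA}.

\subsection{Failure of the approximation at a corner}

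On $T=[0,1]^2$, let $X(t)=e^{-t_1^2-t_2^2-bt_1t_2}Y(t)$ with $b\ge0$. The variance attains its maximum $1$ only at the origin, where $\mathcal I(0)=\{1,2\}$ and
\[
\Sigma(0)=-\begin{pmatrix}3&b\\b&3\end{pmatrix}.
\]
By Theorem \ref{thm:H3}, the error is super-exponentially small if and only if $b<3$. For $b\ge3$, the proof of that theorem gives $\E\Delta_u=e^{-u^2/2+o(u^2)}$, the same exponential order as the excursion probability.

\subsection{A degenerate field}

On the circle, let $X(t)=\xi_0+\xi_1\cos t+\xi_2\sin t$ with independent standard normal coefficients. The variance is constant and ({\bf A}1) holds, but ({\bf A}2) fails. The excursion set is empty, an arc or the whole circle, so $\E\Delta_u=-\P\{\min X\ge u\}<0$. The positivity in Theorem \ref{thm:signed} therefore requires some non-degeneracy.

\end{document}
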